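\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Example}{Example}[section]
\newcommand{\esssup}{\mathop{\rm ess \, sup}\limits}
\newcommand{\essinf}{\mathop{\rm ess \, inf}\limits}
\newcommand{\mes}{\mathop{\rm mes}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\title[]{On the exact range of parameters in comparison theorems for elliptic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Let $0\le R_0<R_1\le\infty$, and let $\Omega\subset{\mathbb R}^n$, $n\ge2$, be an open set that meets every sphere $S_r=\{|x|=r\}$ with $R_0<r<R_1$. As in~\cite{K12}, $\Omega_{R_0,R_1}$ and $\Gamma_{R_0,R_1}$ are the parts of $\Omega$ and $\partial\Omega$ lying in the annulus $B_{R_0,R_1}=\{R_0<|x|<R_1\}$, and $B_r^y=\{|x-y|<r\}$. For $\sigma>1$ we write $I_\sigma(r)=(r/\sigma,\sigma r)\cap(R_0,R_1)$.

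We deal with the problem
\begin{equation}\label{1.1}
\diver A(x,Du)\ge F(x,u,Du)\quad\mbox{in }\Omega_{R_0,R_1},
\qquad u|_{\Gamma_{R_0,R_1}}=0,
\end{equation}
in which $A$ is measurable and, for some $p>1$ and $0<C_1\le C_2$,
\begin{equation}\label{1.2}
\xi A(x,\xi)\ge C_1|\xi|^p,\qquad |A(x,\xi)|\le C_2|\xi|^{p-1}.
\end{equation}
On each set $\Omega_{R_0,r}$, $r<R_1$, a solution is required to belong to $W_p^1\cap L_\infty$, with $A(x,Du)$ and $F(x,u,Du)$ in $L_{p/(p-1)}$. The inequality holds in the sense of distributions. The boundary condition says that $\varphi u\in\mathring W{}_p^1(\Omega_{R_0,R_1})$ whenever $\varphi\in C_0^\infty(B_{R_0,R_1})$. The essential supremum of the trace of $u$ on $S_r\cap\Omega$ is denoted by $M(r;u)$, or by $M(r)$ for short.

Let $f:[R_0,R_1)\times(0,\infty)\to[0,\infty)$ and $b:[R_0,R_1)\to[0,\infty)$ be measurable and locally bounded, with $f$ non-decreasing and left-continuous in the second argument. Our assumption on $F$ is that, for some $\sigma>1$ and $\tau>1$,
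\begin{equation}\label{1.3}
F(x,t,\xi)\ge\sup_{r\in I_\sigma(|x|)}f(r,t)
-\frac{|\xi|^{p-1}}{|x|}\inf_{r\in I_\tau(|x|)}rb(r)
\end{equation}
for almost every $x$ and every $t>0$, $\xi\in{\mathbb R}^n$. This is a scale-invariant form of the condition
\begin{equation}\label{1.4}
F(x,t,\xi)\ge\sup_{r\in I_\sigma(|x|)}f(r,t)
-|\xi|^{p-1}\inf_{r\in I_\sigma(|x|)}b(r)
\end{equation}
used in~\cite{K12}. For $\tau=\sigma$, each of the two conditions implies the other with $\sigma b$ in place of $b$. Put
$$
{\mathcal L}_{a,k}m=r^{-1-a}\left(r^{1+a}|m'|^{p-2}m'\right)'+kb(r)|m'|^{p-2}m'.
$$

Comparison with radial solutions is the method of Keller~\cite{Keller} and Osserman~\cite{Osserman}. For measurable coefficients there are no radial barriers, and comparison theorems in this setting are due to Kon'kov~\cite{K07,K12}; versions that involve the geometry of $\Omega$ appear in~\cite{K14,K21}. The closest result to ours is~\cite[Theorem~2.1]{K12}. It bounds $M(\cdot;u)$ from below by a solution of ${\mathcal L}_{a,k}m=\alpha f(r,\beta m)$ for any $a>p-2$ and $k>0$, with small constants $\alpha,\beta>0$. If $p\ge n$, and in particular for linear inequalities in the plane, this excludes the radial $p$-Laplacian, which has $a=n-2$. When $b=0$, the value $a=n-2$ is the one suggested by the potential estimates of Kilpel\"ainen and Mal\'y~\cite{KM}. For drifts of order $1/|x|$, related three-spheres inequalities were studied in~\cite{GM}.

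We find all $a$ for which the comparison theorem holds with some $k$. If $\tau$ exceeds a structural constant, we find all the pairs $(a,k)$. They include $(n-2,1/C_1)$, which corresponds to the model operator $C_1\Delta_pu+b(|x|)|Du|^{p-1}$, however large $C_2$ may be. In all cases one can take $\beta=1$, whereas $\sigma=1$ is impossible.

The proof uses the theorem of~\cite{K12} for neighbouring radii and a level-set argument for distant ones. The use of isoperimetric inequalities on level sets goes back to Maz'ya~\cite{Mazya} and Talenti~\cite{Talenti}; for equations with first-order terms see~\cite{ALT}.

\section{Main results}

Below, $\tau_0>1$ is a constant that depends only on $n$, $p$, and $C_2/C_1$. It is defined in Section~\ref{S3}. We set
$$
k_0=\frac1{C_1}\max\left\{1,\frac{\ln\tau_0}{\ln\tau}\right\},
$$
so that $k_0=1/C_1$ for $\tau\ge\tau_0$.

\begin{Theorem}\label{T1}
Assume~\eqref{1.2} and~\eqref{1.3}. Let $u\ge0$ solve~\eqref{1.1}, let $M(\cdot;u)$ be non-decreasing on $(R_0,R_1)$, and let $m_0=M(R_0+0;u)>0$. Suppose that $a\in{\mathbb R}$ and $k>0$ satisfy
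\begin{equation}\label{2.1}
\begin{gathered}
\mbox{either}\quad a\ge n-2\ \mbox{ and }\ k\ge k_0,\\
\mbox{or}\quad a>p-2-(p-n)_+\min\{1,k/k_0\}.
\end{gathered}
\end{equation}
Then, for some $\alpha>0$ determined by $n$, $p$, $a$, $k$, $\sigma$, $\tau$, $C_1$, and $C_2$, the problem
\begin{equation}\label{2.2}
{\mathcal L}_{a,k}m=\alpha f(r,m),\qquad m(R_0)=m_0,\quad m'(R_0)=0
\end{equation}
has a solution on $[R_0,R_1)$ with $0<m(r)\le M(r;u)$ for $R_0<r<R_1$.
\end{Theorem}

The equation in~\eqref{2.2} is understood almost everywhere, with $|m'|^{p-2}m'$ locally absolutely continuous. To state the integral form of the result, we introduce
$$
K_{a,k}(\xi,t)=\left(\frac\xi t\right)^{1+a}e^{-k\int_\xi^tb(\zeta)\,d\zeta},
$$
$$
P_{a,k}[w](r)=\int_{R_0}^r\left(\int_{R_0}^tK_{a,k}(\xi,t)f(\xi,w(\xi))\,d\xi\right)^{1/(p-1)}dt.
$$

\begin{Theorem}\label{T2}
In the setting of Theorem~$\ref{T1}$, there are $\gamma>0$ and $\beta\in(0,1)$, determined by the same quantities as $\alpha$, such that
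\begin{equation}\label{2.3}
M(r)-m_0\ge\gamma P_{a,k}[m_0+\beta(M-m_0)](r),\qquad R_0<r<R_1.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T3}
Suppose that $a\in{\mathbb R}$ and $k>0$ violate condition~\eqref{2.1} with $k_0$ replaced by $1/C_1$. Let $\sigma,\tau>1$, $\Omega={\mathbb R}^n$, $R_0=e$, $R_1=\infty$, and $A=C_1|\xi|^{p-2}\xi$. Then there are $f$, $b$, $F$, and $u$ satisfying the other hypotheses of Theorem~$\ref{T1}$ such that $f(r,t)$ is independent of $t$ and, for every $\alpha>0$, the solution of~\eqref{2.2} obeys $m(r)/M(r;u)\to\infty$ as $r\to\infty$.
\end{Theorem}

Thus, for $\tau\ge\tau_0$, condition~\eqref{2.1} is necessary and sufficient. For arbitrary $\tau>1$, the comparison holds with some $k$ if and only if $a>p-2$ or $a\ge n-2$. We do not determine the least $k$ when $\tau<\tau_0$. Example~\ref{E3} shows that it can then exceed $1/C_1$.

\begin{Corollary}\label{C1}
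The conclusions of Theorems~$\ref{T1}$ and~$\ref{T2}$ hold with $a=n-2$ and $k=1/C_1$ if~\eqref{1.3} is replaced by either of the following assumptions.
\begin{enumerate}
\item[(i)] Condition~\eqref{1.4} holds with $\sigma\ge\tau_0^2$.
\item[(ii)] The function $rb(r)$ has finite total variation $V$ and, for some $\sigma>1$,
$$
F(x,t,\xi)\ge\sup_{r\in I_\sigma(|x|)}f(r,t)-b(|x|)|\xi|^{p-1}.
$$
In this case the constants also depend on $V$.
\end{enumerate}
\end{Corollary}

\begin{Example}\label{E1}
In case (ii), let $R_0=e$ and $R_1=\infty$, and let $f(\cdot,m_0)$ be positive on a set of positive measure. If $p>n$ and $b(r)=\mu/r$ with $0\le\mu<C_1(p-n)$, then
$$
M(r;u)\ge c\,r^{(p-n-\mu/C_1)/(p-1)}
$$
for some $c>0$ and all large $r$. If $p=n$ and $b(r)=\mu/(r\ln r)$ with $0\le\mu<C_1(n-1)$, then
$$
M(r;u)\ge c\,(\ln r)^{1-\mu/((n-1)C_1)}.
$$
When $f$ vanishes for large $r$, both rates are attained by radial solutions for the model operator. For such $f$, every choice $a>p-2$ gives only a bounded minorant.
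\end{Example}

\begin{Example}\label{E2}
If $C_2>C_1$, Theorem~\ref{T1} is false for $\sigma=1$, that is, under the hypothesis $F\ge f(|x|,t)$. This is so even for $b=0$, and for every $a$.

Take $c_0\in(C_1,C_2)$, a small $\varepsilon>0$, and $\vartheta\in(0,\varepsilon)$ such that $\kappa=(p-1)\vartheta$ satisfies $\kappa(1+\varepsilon)<\varepsilon(n-1)$. For $0<\rho<1/2$ put $y=x-(1-\rho)e_1$, $\Omega=\{y_1>\varepsilon|y|\}$, $R_0=1$, $R_1=3$, and
$$
u=|y|^{-\vartheta}(y_1-\varepsilon|y|),\qquad
X=c_0|y|^{-\kappa}(e_1+\varepsilon y/|y|).
$$
Since $Du=|y|^{-\vartheta}(e_1+O(\varepsilon))$, we have $X=A(x,Du)$, where $A(x,\xi)=|\xi|^{p-2}Q(x)\xi$ and the matrix $Q$ is $O(\varepsilon)$-close to $c_0$ times the identity. Hence~\eqref{1.2} holds. Both $u$ and $|x|$ increase along the rays of the cone $\Omega$, so $M(\cdot;u)$ increases.

Further, $\diver X\ge c|y|^{-\kappa-1}$, and $|y|\le2\rho/\varepsilon$ on $\Omega_{1,1+\rho}$. Therefore $\diver X\ge f(|x|)$ with $f=c'\rho^{-\kappa-1}\chi_{[1,1+\rho]}$. The solution of~\eqref{2.2} satisfies $m(2)\ge c''\rho^{-\vartheta}$, while $M(2;u)\le3$. The positive constants $c,c',c''$ do not depend on $\rho$, so the comparison fails as $\rho\to0$.
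\end{Example}

\begin{Example}\label{E3}
Let $p=n=2$ and $C_1=1<C_2$. We show that the comparison with $(a,k)=(0,1)$ fails if $\tau$ is close to $1$.

Write $x=e^{s+i\theta}$, and take gradients and divergences in $(s,\theta)$. Call a function $U$ and a vector field $X$ compatible if the complex ratio $X/\nabla U$ stays in a compact subset of $\{\operatorname{Re}z>1,\ |z|<C_2\}$. Multiplication by this ratio is then a linear map satisfying~\eqref{1.2}.

Take $\chi\in C_0^\infty(-4,4)$ equal to $1$ on $[-3,3]$ and a small $\rho>0$. On the cell $|s|\le5$ put
$$
v=s+\rho\chi(s)e^s\cos\theta,\qquad
w=\theta+\rho\chi(s)e^s\sin\theta,\qquad X=(w_\theta,-w_s).
$$
Then $\diver X=0$, and $X=\nabla v$ for $|s|\le3$. The mean of $|\nabla v|=|1+\rho e^{s+i\theta}|$ over the layer $0<s<1$ is greater than $1$. Fix $c\in(1,C_2)$ and a smooth $\omega$ such that $1/c\le\omega'\le1$, $\omega'=1$ on $[-3/2,3/2]$, and $\omega'=1/c$ off $[-2,2]$. If $\rho$ is small and $\vartheta<1$ is close to $1$, then $U=\vartheta\omega(v)$ is compatible with $X$, and the mean $\kappa$ of $|\nabla U|$ over the layer is still greater than $1$.

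There is a bounded field $Y$ with $\diver Y=-|\nabla U|\chi_{(0,1)}(s)$ that equals $0$ for $s<0$ and $(-\kappa,0)$ for $s>1$. To obtain it, integrate the angular mean of the right-hand side in $s$ and the remainder in $\theta$. For a small $\varepsilon>0$, the function $U$ is compatible with $X+\varepsilon Y$.

Let $R_0=1$ and $f=c'\chi_{[1,2]}(r)$. Begin with the radial solution of $\Delta u=c'\chi_{[1,2\sigma]}(|x|)$, $u(1)=1$, $u'(1)=0$, where $c'$ is chosen to make $u_s=1$ for $r>2\sigma$. Attach to it $N$ consecutive translates of the cell. On the $l$th of them multiply $U$ and $X+\varepsilon Y$ by $(1-\varepsilon\kappa)^{l-1}$, and add a constant to keep $u$ continuous. After the last cell, continue $u$ harmonically with $u_s=(1-\varepsilon\kappa)^N$.

The hypotheses on $u$ and $F$ in Theorem~\ref{T1} hold if $rb(r)=\varepsilon$ within distance $\ln\tau$, in the variable $s$, of the $N$ layers and $b=0$ elsewhere. For large $s$,
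$$
dM/ds\le e^{-N\varepsilon\kappa},\qquad
dm/ds=c''\alpha e^{-N\varepsilon(1+2\ln\tau)},
$$
with $c''>0$ independent of $N$. If $1+2\ln\tau<\kappa$, no $\alpha>0$ serves for all $N$.
\end{Example}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
We use Theorem~\ref{T2} and the monotone iteration from~\cite{K12}. Let $w=m_0+\beta(M-m_0)$. By~\eqref{2.3}, $w\ge m_0+\beta\gamma P_{a,k}[w]$. Hence the functions $m_i=m_0+\beta\gamma P_{a,k}[m_{i-1}]$, $i\ge1$, increase with $i$ and do not exceed $w\le M$. Since $f$ is left-continuous, their limit satisfies $m=m_0+\beta\gamma P_{a,k}[m]$. Condition~\eqref{2.1} implies $a>-1$, so $K_{a,k}\le1$ and $m'(R_0)=0$. Differentiating, we get~\eqref{2.2} with $\alpha=(\beta\gamma)^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T3}$]
After dividing $A$, $F$, $f$, and $b$ by $C_1$ and multiplying $k$ by $C_1$, we may take $C_1=1$. Put $q=p-n$ and $\mu=p-2-a$. The hypothesis implies that $\mu\ge0$ and that either $\mu>q$, or $q\ge0$, $k<1$, and $\mu\ge kq$.

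Let $f=\chi_{[e,2e]}(r)$, and let $F$ be the right-hand side of~\eqref{1.3}. Let $u$ be the increasing radial solution of $\Delta_pu=F$ with $u(e)=1$, $u'(e)=0$. The equations for $u$ and $m$ are linear in $(u')^{p-1}$ and $(m')^{p-1}$, and are homogeneous for large $s=\ln r$.

If $\mu>q$, choose $b=0$. For large $s$ we get $u_s=ce^{qs/(p-1)}$ and $m_s=c'e^{\mu s/(p-1)}$ with $c,c'>0$. In the other case, choose $rb(r)=q+(p-1)/\ln r$. Then $u_s=c/(s+\ln\tau)$ and $m_s\ge c's^{-k}$ for large $s$. In both cases $m\to\infty$ and $u_s/m_s\to0$, whence $u/m\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{C1}$]
It suffices to prove~\eqref{2.3}. Let $b_0(r)=\inf_{I_\sigma(r)}b$ in case (i) and $b_0=b$ in case (ii). Condition~\eqref{1.3} holds with $\tau=\tau_0$ for the locally bounded function
$$
\tilde b(r)=\frac1r\sup_{\rho\in I_{\tau_0}(r)}\rho b_0(\rho).
$$
So Theorem~\ref{T2} gives~\eqref{2.3} for the kernel $\tilde K$ formed from $\tilde b$, $a=n-2$, and $k=1/C_1$.

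In case (ii), $\int_{R_0}^{R_1}(\tilde b-b)\,dr\le2V\ln\tau_0$, and hence $K_{n-2,k}\le\tau_0^{2kV}\tilde K$.

In case (i), $\tilde b(r)\le\tau_0b(\tau_0r)$ whenever $\tau_0r<R_1$. Thus $K_{n-2,k}(\xi,t)\le\tilde K(\xi,t/\tau_0)$ for $t>\tau_0\xi$. For $t\le\tau_0\xi$ we have $K_{n-2,k}\le\tau_0^pK_{p-1,k}$. The last kernel is covered by Theorem~\ref{T2} with $(b,k,\tau)$ replaced by $(\sigma b,k/\sigma,\sigma)$. We add the two estimates, using the smaller $\beta$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S3}

As above, we normalize $C_1=1$. The letter $C$ stands for positive constants that depend on $n$, $p$, $C_2$, $\sigma$, and $\tau$. The letter $\Lambda$, with or without a subscript, stands for positive constants that depend on $n$, $p$, and $C_2$ alone. Only constants of the second kind will enter $\tau_0$.

We rely on two known results.

\begin{Proposition}[{\cite[Theorem~2.2 and Corollary~4.1]{K12}}]\label{P1}
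Let $u$ be as in Theorem~$\ref{T1}$, with~\eqref{1.4} in place of~\eqref{1.3}. Then $M(r)$ is the essential supremum of $u$ over $\Omega_{R_0,r}$. If $a>p-2$ and $k>0$, then
$$
M(r)-m_0\ge\gamma P_{a,k}[\beta M](r),\qquad R_0<r<R_1,
$$
with $\gamma>0$ and $\beta\in(0,1)$ determined by $n$, $p$, $a$, $k$, $\sigma$, $C_1$, $C_2$.
\end{Proposition}

\begin{Proposition}[{\cite[Theorems~1.2 and~1.3]{Trudinger}}]\label{P2}
Let $p\ge n$, let $A$ satisfy~\eqref{1.2}, and let $v\ge0$ belong to $W_p^1(B_{4\rho}^y)\cap L_\infty(B_{4\rho}^y)$. If $\diver A(x,Dv)\ge-\rho^{-1}|Dv|^{p-1}$ in $B_{4\rho}^y$, then
$$
\esssup_{B_\rho^y}v^p\le\Lambda\rho^{-n}\int_{B_{2\rho}^y}v^p\,dx.
$$
If $\diver A(x,Dv)\le\rho^{-1}|Dv|^{p-1}$ in $B_{4\rho}^y$, then
$$
\rho^{-n}\int_{B_{2\rho}^y}v^{p(p-1)}\,dx\le\Lambda\essinf_{B_\rho^y}v^{p(p-1)}.
$$
\end{Proposition}

The second estimate is the weak Harnack inequality, which allows any finite exponent when $p\ge n$.

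\begin{Lemma}\label{L1}
Theorem~$\ref{T2}$ is true for $a>p-2$.
\end{Lemma}

\begin{proof}
Condition~\eqref{1.3} implies~\eqref{1.4} with $\min\{\sigma,\tau\}$ and $\tau b$ in place of $\sigma$ and $b$. Let $0\le\ell<m_0$. Test~\eqref{1.1} with $\varphi\min\{1,(u-\ell)_+/\varepsilon\}$, where $0\le\varphi\in C_0^\infty(B_{R_0,R_1})$, use $A(x,Du)Du\ge0$, and let $\varepsilon\to0$. This gives
\begin{equation}\label{3.1}
-\int_{\{u>\ell\}}A(x,Du)D\varphi\,dx\ge\int_{\{u>\ell\}}F(x,u,Du)\varphi\,dx.
\end{equation}
Thus $(u-\ell)_+$ solves a problem of the same type, with $f(r,t+\ell)$ in place of $f(r,t)$. Proposition~\ref{P1}, applied with $k/\tau$ in place of $k$, yields
$$
M(r)-m_0\ge\gamma P_{a,k}[\ell+\beta(M-\ell)](r).
$$
Now let $\ell$ increase to $m_0$ and use the left-continuity of $f$.
\end{proof}

This settles the case $p<n$, with any $\tau_0$. From here on, $q=p-n\ge0$; in particular, $p\ge2$.

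Write $x=e^s\theta$, $\theta\in S_1$, and let $d\theta$ be the normalized surface measure. We denote by $\nabla$ the gradient on the cylinder ${\mathbb R}\times S_1$, so that $|\nabla u|=|x||Du|$. The measure
$$
d\nu=e^{-qs}\,ds\,d\theta
$$
is a constant multiple of $|x|^{-p}dx$. The exact value of $k$ comes from the following lemma, in which no differential inequality is involved. What matters is that the coefficient of $|I|$ equals one.

\begin{Lemma}\label{L2}
Let $J$ be a bounded interval, and let $0\le v\in W_p^1(J\times S_1)$ have zero trace at the left end of $J$. Put
$$
\phi(t)=-\frac d{dt}\int_{\{v>t\}}|\nabla v|^p\,d\nu.
$$
Then, for every interval $I\subset J$,
$$
\int_{(I\times S_1)\cap\{\nabla v\ne0\}}\frac{|\nabla v|^{p-1}}{\phi(v)}\,d\nu\le|I|+\Lambda_0,
$$
where $\Lambda_0$ depends only on $n$ and $p$.
\end{Lemma}

We postpone its proof to Section~\ref{S4}.

Put $L=\ln\tau$. For $\ln R_0<s<\ln R_1$ define
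$$
b_*(s)=e^sb(e^s),\qquad h(s)=\inf_{|s'-s|<L}b_*(s').
$$
Outside $\Omega$, extend $u$ by zero and $A$ by $|\xi|^{p-2}\xi$. By~\eqref{1.3} and~\eqref{3.1} with $\ell=0$,
\begin{equation}\label{3.2}
\diver A(x,Du)+\frac{h(\ln|x|)}{|x|}|Du|^{p-1}\ge g(x)\quad\mbox{in }B_{R_0,R_1},
\end{equation}
where $g(x)=\sup_{r\in I_\sigma(|x|)}f(r,u(x))$ if $u(x)>0$, and $g(x)=0$ otherwise.

For $y>0$, the set $\{h\ge y\}$ consists of the points at distance at least $L$ from $\{b_*<y\}$. It is therefore relatively closed, and its components are at least $2L$ apart. Given a compact interval $J\subset(\ln R_0,\ln R_1)$, let $N_y(J)$ be the number of components of $J\cap\{h\ge y\}$, and put
$$
N(J)=\int_0^\infty N_y(J)\,dy.
$$
This quantity increases with $J$ and is at least $\sup_Jh$. Counting components, we also find that
\begin{equation}\label{3.3}
N([s',s''])=N([s',s])+N([s,s''])-h(s),\qquad s'\le s\le s''.
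\end{equation}

\begin{Lemma}\label{L3}
For every such interval $J$,
$$
\int_Jh\,ds+LN(J)\le\int_Jb_*\,ds+L\inf_Jb_*.
$$
\end{Lemma}

\begin{proof}
Let $y>\inf_Jb_*$, and pick $s_*\in J$ with $b_*(s_*)<y$. To each component of $J\cap\{h\ge y\}$ attach the adjacent open interval of length $L$ on the side facing $s_*$. These intervals and the components are pairwise disjoint and lie in $J\cap\{b_*\ge y\}$. Hence
$$
\mes(J\cap\{h\ge y\})+LN_y(J)\le\mes(J\cap\{b_*\ge y\}).
$$
If $y\le\inf_Jb_*$, the right-hand side equals $|J|$. The same inequality then holds with $L$ added on the right, because the components are at least $2L$ apart. Integration in $y$ proves the lemma.
\end{proof}

Fix $r\in(R_0,R_1)$ and put
$$
\delta=\tfrac14\min\{1,\ln\sigma,L\},\quad r_j=re^{j\delta},\quad s_j=\ln r_j,\quad M_j=M(r_j).
$$
In Lemmas~\ref{L4}--\ref{L6}, the indices range over the integers $j\le-2$ with $r_j>R_0$. We use the notation
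$$
Z_j=(s_j,s_{j+2})\times S_1,\qquad
h_j=\sup_{[s_j,s_{j+2}]}h,\qquad
d_j=(M_{j+1}-M_j)^{p-1},
$$
$$
G_j=\sup\{\xi^pf(\xi,M_j):r_{j-1}\le\xi\le r_j,\ \xi>R_0\},\qquad
y_j=\int_{Z_j\cap\{u>M_j\}}ds\,d\theta.
$$
By Proposition~\ref{P1}, $u\le M_j$ almost everywhere in $\{s<s_j\}$. Since $3\delta<\ln\sigma$, we also have
\begin{equation}\label{3.4}
|x|^pg\ge G_j\quad\mbox{on }Z_j\cap\{u>M_j\}.
\end{equation}

\begin{Lemma}\label{L4}
The following estimates hold:
\begin{gather}
G_j\le Ce^{h_j}d_j,\label{3.5}\\
(M_{j+1}-M_j)^p\le Ce^{h_j}\int_{Z_j}(u-M_j)_+^p\,ds\,d\theta,\label{3.6}\\
\int_{s_j+\delta/3}^{s_j+2\delta/3}\int_{S_1}|\nabla u|^{p-1}\,d\theta\,ds\le Ce^{\Lambda h_j}d_j.\label{3.7}
\end{gather}
\end{Lemma}

\begin{proof}
Take $\xi$ as in the definition of $G_j$. On $\Omega_{r_j,r_{j+1}}$, condition~\eqref{1.3} holds with the function $f(\xi,t)$, which does not depend on the radius, and with $b(\zeta)=h_j/\zeta$. Apply Lemma~\ref{L1} there with $a=p-1$ and $k=1$. The kernel is at least $e^{-p-h_j}$, so $r_j^pf(\xi,M_j)\le Ce^{h_j}d_j$. This proves~\eqref{3.5}.

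For the other two estimates, rescale so that $r_j=1$, and put $\rho=(h_j+40/\delta)^{-1}$. Then $h_j\le1/\rho$ and $4\rho\le\delta/10$. The first part of Proposition~\ref{P2} applies to $(u-M_j)_+$ in the balls $B_{4\rho}^y$ with $|y|=r_{j+1}$. As $\rho^{-n}\le Ce^{h_j}$, we obtain~\eqref{3.6}.

Next, let $w=M_{j+1}-u+\varepsilon$ with $\varepsilon>0$. In the annulus $0<s<\delta$ this function is positive, and the second part of Proposition~\ref{P2} applies to it, with $-A(x,-\xi)$ in place of $A$. There is a ball of radius $\rho$ centered on the sphere $s=\delta/2$ in which the essential infimum of $w$ is at most $M_{j+1}-M_j+\varepsilon$. Every point of $U=\{\delta/6\le s\le5\delta/6\}$ can be reached from its center by at most $5/\rho+1$ steps of length at most $\rho$ within $U$. By the weak Harnack inequality, each step multiplies the infimum over the ball by at most $\Lambda$. Since $1/\rho=h_j+40/\delta$, a covering of $U$ with bounded overlap gives
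$$
\|w\|_{L_{p(p-1)}(U)}\le Ce^{\Lambda h_j}(M_{j+1}-M_j+\varepsilon).
$$

Let $\zeta$ be a cutoff function supported in $U$ and equal to $1$ for $\delta/3\le s\le2\delta/3$. Testing~\eqref{3.2} with $\zeta^pw^{1-p}$, we get
$$
(p-1)\int\left(\frac{\zeta|Du|}w\right)^pdx
\le\int(pC_2|D\zeta|+h_j\zeta)\left(\frac{\zeta|Du|}w\right)^{p-1}dx.
$$
Hence $\|\zeta Du/w\|_{L_p}\le C(1+h_j)$. By H\"older's inequality,
$$
\int(\zeta|Du|)^{p-1}dx\le\|\zeta Du/w\|_{L_p}^{p-1}\|w\|_{L_{p(p-1)}(U)}^{p-1},
$$
and~\eqref{3.7} follows as $\varepsilon\to0$.
\end{proof}

By~\eqref{3.3}, the quantity $N([s',s''])-h(s')$ is a non-negative additive function of the interval. So there are numbers $W_j>0$ such that, for $i\le j$,
\begin{equation}\label{3.8}
\frac{W_j}{W_i}=\exp\left(\int_{s_i}^{s_j}(h-q)\,ds+\Lambda_0\bigl(N([s_i,s_j])-h(s_i)\bigr)\right).
\end{equation}

\begin{Lemma}\label{L5}
There are $C_*\ge1$, of the same kind as $C$, and $\Lambda_1\ge1$ such that the numbers $Q_j=C_*e^{\Lambda_1h_j}$ and $X_j=Q_jW_jd_j$ satisfy
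\begin{gather}
Q_i^{-1}W_id_i\le X_j,\qquad i\le j-2,\label{3.9}\\
\sum_{i\le j-2}Q_i^{-1}W_iG_iy_i\le X_j.\label{3.10}
\end{gather}
\end{Lemma}

\begin{proof}
Fix $j$ and let $Z=\{\ln R_0<s<s_j+\delta/3\}$. Let $\eta(s)$ be the continuous function that equals $1$ on $Z$, vanishes for $s\ge s_j+2\delta/3$, and is affine in between. By~\eqref{3.7},
\begin{equation}\label{3.11}
E:=\int_{\{0<\eta<1\}}(C_2|\eta'|+h)|\nabla u|^{p-1}\,d\nu\le Ce^{\Lambda h_j}e^{-qs_j}d_j.
\end{equation}
Take $i\le j-2$. For $t\ge M_i$ the set $Z(t)=Z\cap\{u>t\}$ lies in $\{s\ge s_i\}$, and it has measure zero for large $t$. Put
$$
\phi(t)=-\frac d{dt}\int_{Z(t)}|\nabla u|^p\,d\nu,\qquad
S(t)=\int_{Z(t)}|x|^pg\,d\nu,
$$
$$
Y(t)=\int_{Z(t)}h|\nabla u|^{p-1}\,d\nu,\qquad
H(t)=\int_{Z(t)\cap\{\nabla u\ne0\}}\frac{h|\nabla u|^{p-1}}{\phi(u)}\,d\nu.
$$

We first bound $H$. Apply Lemma~\ref{L2} to $v=(u-M_i)_+$ on $J=[s_i,s_j+\delta/3]$, taking for $I$ each component of $J\cap\{h\ge y\}$. Summing over the components and integrating in $y$, we obtain
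$$
H(M_i)\le\int_Jh\,ds+\Lambda_0N(J).
$$
The interval $[s_j,s_j+\delta/3]$ meets at most one component of $\{h\ge y\}$, so $N(J)\le N([s_i,s_j])+h_j$. Consequently,
\begin{equation}\label{3.12}
e^{H(M_i)}\le e^{q(s_j-s_i)}e^{(\Lambda_0+1)(h_i+h_j)}\,W_j/W_i.
\end{equation}

Test~\eqref{3.2} with $\eta\min\{1,(u-t)_+/\varepsilon\}$ and let $\varepsilon\to0$. For almost every $t>M_i$ this gives
$$
\phi(t)\le T(t):=E+Y(t)-S(t).
$$
The gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set. Therefore $Y$ and $H$ are absolutely continuous. Moreover, $Y'=H'\phi\ge H'T$, since $H'\le0$. The function $S$ is non-increasing and right-continuous. It follows that $T\ge0$ everywhere and that, in the sense of measures,
$$
d(Te^{-H})\ge-e^{-H}dS.
$$
For large $t$ we have $Te^{-H}=E$. Integration over $(t,\infty)$ yields
\begin{equation}\label{3.13}
T(t)e^{-H(t)}+\int_{Z(t)}|x|^pg\,e^{-H(u)}\,d\nu\le E,\qquad t\ge M_i.
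\end{equation}

Here $i\le j-2$ is arbitrary, and each point lies in at most two of the sets $Z_i$. So~\eqref{3.4} and~\eqref{3.13} imply
$$
\sum_{i\le j-2}e^{-H(M_i)}e^{-qs_i}G_iy_i\le CE.
$$
Together with~\eqref{3.11} and~\eqref{3.12}, this proves~\eqref{3.10}.

Inequality~\eqref{3.13} also shows that $\phi\le Ee^{H(M_i)}$ almost everywhere on $(M_i,\infty)$. Set $\Phi=e^{qs_i}Ee^{H(M_i)}$. For $v=(u-M_i)_+$ and any $y>0$ we then have
$$
\int_{Z_i}|\nabla\min\{v,y\}|^p\,ds\,d\theta\le Cy\Phi.
$$
The function $\min\{v,y\}$ has zero trace at $s=s_i$. As $p\ge n$, Sobolev's inequality holds for it with exponent $3p$. Hence the set $Z_i\cap\{v>y\}$ has $ds\,d\theta$-measure at most $C\min\{1,(\Phi y^{1-p})^3\}$. Since $3(p-1)>p$, we conclude that
$$
\int_{Z_i}v^p\,ds\,d\theta\le C\Phi^{p/(p-1)}.
$$
Now~\eqref{3.6} gives $d_i\le Ce^{h_i}\Phi$, and~\eqref{3.9} follows from~\eqref{3.11} and~\eqref{3.12}.
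\end{proof}

We can now define
$$
\ln\tau_0=\Lambda_0+7\Lambda_1.
$$
The next step removes the factors $y_i$ from~\eqref{3.10}.

\begin{Lemma}\label{L6}
For every $j$,
$$
\sum_{i\le j-3}G_i\exp\left(\int_{s_i}^{s_j}(q-h)\,ds-N([s_i,s_{j+2}])\ln\tau_0\right)\le Cd_j.
$$
\end{Lemma}

\begin{proof}
Let $\Xi$ be the set of indices $i\le j-3$ for which
$$
2X_i\le Q_{i+1}^{-1}W_{i+1}d_{i+1}.
$$
If $i\in\Xi$ and $i+3\le l\le j$, then $2X_i\le X_l$ by~\eqref{3.9}. So, within one residue class modulo $3$, the numbers $X_i$ with $i\in\Xi$ at least double from each index to the next, and their sum does not exceed $X_j$. By~\eqref{3.5},
$$
\sum_{i\in\Xi}W_iG_i\le C\sum_{i\in\Xi}X_i\le3CX_j.
$$

Let $i\le j-3$ and $i\notin\Xi$. Then $d_i>0$. Since $W_i/W_{i+1}\le e^{q\delta}$, we also have $d_{i+1}\le CQ_iQ_{i+1}d_i$. From~\eqref{3.6},
$$
(M_{i+1}-M_i)^p\le CQ_iy_i(M_{i+2}-M_i)^p.
$$
As $p/(p-1)\le2$, these inequalities give $1\le CQ_i^3Q_{i+1}^2y_i$. Using~\eqref{3.10} for such indices and adding the sum over $\Xi$, we arrive at
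$$
\sum_{i\le j-3}\frac{W_i}{W_j}\,\frac{G_i}{Q_i^4Q_{i+1}^2Q_j}\le Cd_j.
$$
None of $h_i$, $h_{i+1}$, $h_j$ exceeds $N([s_i,s_{j+2}])$. The assertion thus follows from~\eqref{3.8} and the definition of $\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
We begin with the pair $(a,k)=(n-2,k_0)$. Let $\beta$ be the constant that Lemma~\ref{L1} provides for the pair $(p-1,1/2)$, and let $w=m_0+\beta(M-m_0)$. For $R_0<\xi<t\le r$ and $J=[\ln\xi,\ln t]$, we have
\begin{align*}
t^{p-1}K_{n-2,k_0}(\xi,t)&=\xi^{p-1}\exp\int_J(q-k_0b_*)\,ds,\\
t^{p-1}K_{p-1,1/2}(\xi,t)&=\xi^{p-1}\exp\int_J(-1-b_*/2)\,ds.
\end{align*}
Since $k_0\ge1$, it follows that $K_{n-2,k_0}\le CK_{p-1,1/2}$ whenever $|J|\le6\delta$ or $\inf_Jb_*\ge2q+2$.

Suppose that neither of these conditions holds. Choose $j\le-3$ and $i$ such that $r_{j+2}<t\le r_{j+3}$ and $r_{i-1}<\xi\le r_i$. Then $r_i>R_0$, $i\le j-3$, $J\supset[s_i,s_{j+2}]$, and $|J|\le s_j-s_i+4\delta$. Because $k_0\ge1$ and $k_0L\ge\ln\tau_0$, Lemma~\ref{L3} gives
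$$
k_0\int_Jb_*\,ds\ge\int_{s_i}^{s_j}h\,ds+N([s_i,s_{j+2}])\ln\tau_0-C.
$$
Also, $\xi^pf(\xi,w(\xi))\le G_i$. Summing over $i$ by means of Lemma~\ref{L6}, we find that, for $r_{j+2}<t\le r_{j+3}$,
\begin{multline*}
\int_{R_0}^tK_{n-2,k_0}(\xi,t)f(\xi,w(\xi))\,d\xi\\
\le C\int_{R_0}^tK_{p-1,1/2}(\xi,t)f(\xi,w(\xi))\,d\xi+Ct^{1-p}d_j,
\end{multline*}
where the last term is omitted if $r_j\le R_0$. Raise this to the power $1/(p-1)$ and integrate in $t$. By Lemma~\ref{L1},
$$
P_{n-2,k_0}[w](r)\le CP_{p-1,1/2}[w](r)+C\sum_j(M_{j+1}-M_j)\le C(M(r)-m_0).
$$

The kernel $K_{a,k}$ does not increase with $a$ or $k$, so~\eqref{2.3} is proved for all $a\ge n-2$ and $k\ge k_0$. The remaining case of~\eqref{2.1} is $k<k_0$, $a>p-2-qk/k_0$. Here we can choose $\vartheta\in(0,k/k_0)$ with $a>p-2-q\vartheta$. Then
$$
(a,k)=\vartheta(n-2,k_0)+(1-\vartheta)(a_1,k_1),
$$
where $a_1>p-2$ and $k_1>0$. Consequently,
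$$
K_{a,k}=K_{n-2,k_0}^\vartheta K_{a_1,k_1}^{1-\vartheta}\le K_{n-2,k_0}+K_{a_1,k_1}.
$$
Estimate~\eqref{2.3} is known for both kernels on the right. It therefore holds for $K_{a,k}$, with the smaller of the two constants $\beta$.
\end{proof}

\section{Proof of Lemma~\ref{L2}}\label{S4}

In this section all constants depend only on $n$ and $p$.

Let $I'$ be either $I$ or $J$. Denote by $\mu_{I'}(t)$ the $\nu$-measure of $\{v>t\}\cap(I'\times S_1)$. Denote by $P_{I'}(t)$ the perimeter of this set relative to the interior of $I'\times S_1$, taken with the weight $e^{-qs}$.

For $0\le\gamma\le p$, restrict the measure $|\nabla v|^\gamma d\nu$ to $(I'\times S_1)\cap\{\nabla v\ne0\}$ and take its image under $v$. This image is absolutely continuous; let $\phi_{\gamma,I'}$ be its density. Up to a null set, the set where the density is positive does not depend on $\gamma$. For almost every $t$ we have $\phi=\phi_{p,J}\ge\phi_{p,I}$ and $\phi_{0,I'}\le|\mu_{I'}'|$. The coarea formula gives $\phi_{1,I'}=P_{I'}$. H\"older's inequality on the sets $\{t<v<t+\varepsilon\}$ gives, in the limit,
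$$
\phi_{p-1,I}\le\phi_{p,I}^{1-1/p}\phi_{0,I}^{1/p},\qquad
P_{I'}\le\phi_{p,I'}^{1/p}\phi_{0,I'}^{1-1/p}.
$$
The integral to be estimated equals $\int_0^\infty\lambda\,dt$, where $\lambda=\phi_{p-1,I}/\phi$ and $0/0=0$. By the above, almost everywhere on $\{\lambda>0\}$,
\begin{equation}\label{4.1}
\lambda\le\frac{|\mu_I'|}{P_I},\qquad
\lambda\le\frac{|\mu_I'|^{1/p}|\mu_J'|^{1-1/p}}{P_J}\le\frac{|\mu_J'|}{P_J}.
\end{equation}
We shall integrate these bounds by passing to the variable $\mu=\mu_{I'}(t)$. Since $\mu_{I'}$ is monotone, this substitution can only increase an integral of a non-negative function.

Suppose first that $|I|\le1$. The relative isoperimetric inequality gives
\begin{equation}\label{4.2}
\nu(I\times S_1)\min\{y,1-y\}^{1-1/n}\le CP_I,\qquad y=\mu_I/\nu(I\times S_1).
\end{equation}
The constant is independent of $|I|$. Indeed, the weight varies by at most the factor $e^q$, and stretching $I$ to unit length does not increase the ratio of the unweighted perimeter to the volume of the cylinder. By~\eqref{4.1},
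$$
\int_0^\infty\lambda\,dt\le C\int_0^1\min\{y,1-y\}^{1/n-1}\,dy\le C.
$$

The integral in the lemma is additive in $I$ and does not change when $\nu$ is multiplied by a constant. Thus, after a translation, it remains to treat $I=(0,l)$ with $l$ a positive integer. Let $\nu_i$ be the measure of the block $(i-1,i)\times S_1$, let $y_i$ be the proportion of this measure occupied by $\{v>t\}$, and let $z_i=\min\{y_i,1-y_i\}$. Applying~\eqref{4.2} to each block, we get
\begin{equation}\label{4.3}
\sum_{i=1}^l\nu_iz_i^{1-1/n}\le CP_I.
\end{equation}

\smallskip
\emph{The case $q>0$.} Let $\psi$ be non-decreasing and Lipschitz, with $\psi(0)=0$. Since $v$ vanishes at the left end of $J$, integration by parts in $s$ shows that
$$
q\int_{J\times S_1}\psi(v)\,d\nu\le\int_{J\times S_1}\psi'(v)|\nabla v|\,d\nu.
$$
Hence $P_J\ge q\mu_J$ for almost every $t>0$. We split the levels $t$ into three groups.

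If $\mu_J\le e^{-ql}/2$, then $y_i\le1/2$ for all $i$, because $\nu_i\ge e^{-ql}$. So~\eqref{4.3} implies $CP_I\ge e^{-ql/n}\mu_I^{1-1/n}$. These levels contribute at most
$$
Ce^{ql/n}\int_0^{e^{-ql}}\mu^{1/n-1}\,d\mu\le C.
$$
The levels with $e^{-ql}/2<\mu_J\le1$ contribute at most
$$
\int_{e^{-ql}/2}^1\frac{d\mu}{q\mu}=l+\frac{\ln2}q.
$$
For the levels with $\mu_J>1$ we use the middle bound in~\eqref{4.1} and H\"older's inequality. Since $\nu(I\times S_1)\le1/q$, their contribution is at most
$$
q^{-1/p}\left(\int_1^\infty(q\mu)^{-p/(p-1)}\,d\mu\right)^{1-1/p}\le C.
$$
The total does not exceed $l+C$.

\smallskip
\emph{The case $q=0$.} Now $\nu_i=1$. Integration along the lines $\theta=\mathrm{const}$ shows that
\begin{equation}\label{4.4}
|y_i-y_j|\le P_I,\qquad 1\le i,j\le l.
\end{equation}
Put $\mu=\min\{\mu_I,l-\mu_I\}$. We claim that
\begin{equation}\label{4.5}
CP_I\ge\min\{1,\mu\}^{1-1/n},\qquad P_I\ge1-C\mu^{-n/(n-1)}.
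\end{equation}
Relations~\eqref{4.3} and~\eqref{4.4} are unchanged if every $y_i$ is replaced by $1-y_i$. So we may assume that $\mu=\sum y_i\le l/2$.

If $P_I$ is smaller than a suitable constant, then~\eqref{4.3} gives $z_i\le1/4$ for all $i$, and by~\eqref{4.4} all the $y_i$ lie on the same side of $1/2$. As $\mu\le l/2$, this forces $y_i=z_i$. Then $\mu^{1-1/n}\le\sum z_i^{1-1/n}\le CP_I$, which proves the first inequality in~\eqref{4.5}.

For the second one we may suppose that $P_I\le1$. Then $\sum z_i\le\sum z_i^{1-1/n}\le C'$, where $C'$ is the constant in~\eqref{4.3}. We may also suppose that $\mu\ge2C'$, since otherwise the inequality is trivial for large $C$. The number of indices with $y_i>1/2$ differs from $\mu$ by at most $C'$. Hence each of the sets $\{i:y_i>1/2\}$ and $\{i:y_i\le1/2\}$ has at least $\mu/2$ elements, and so contains an index with $z_i\le(2C'/\mu)^{n/(n-1)}$. Applying~\eqref{4.4} to these two indices, we complete the proof of~\eqref{4.5}.

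It follows that $1/P_I\le1+\Psi(\mu)$, where
$$
\Psi(\mu)=C\min\{\mu^{1/n-1},\mu^{-n/(n-1)}\}
$$
is integrable over $(0,\infty)$. The first bound in~\eqref{4.1} now gives
$$
\int_0^\infty\lambda\,dt\le l+2\int_0^\infty\Psi(\mu)\,d\mu\le l+C,
$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{ALT}
A.~Alvino, P.-L.~Lions, G.~Trombetti,
Comparison results for elliptic and parabolic equations via Schwarz symmetrization,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 37--65.

\bibitem{GM}
S.~Granlund, N.~Marola,
Arithmetic three-spheres theorems for quasilinear Riccati type inequalities,
arXiv:1305.5664.

\bibitem{Keller}
J.~B.~Keller,
On solutions of $\Delta u=f(u)$,
Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{KM}
T.~Kilpel\"ainen, J.~Mal\'y,
The Wiener test and potential estimates for quasilinear elliptic equations,
Acta Math. 172 (1994), 137--161.

\bibitem{K07}
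A.~A.~Kon'kov,
Comparison theorems for elliptic inequalities with a non-linearity in the principal part,
J. Math. Anal. Appl. 325 (2007), 1013--1041.

\bibitem{K12}
A.~A.~Kon'kov,
On comparison theorems for elliptic inequalities,
J. Math. Anal. Appl. 388 (2012), 102--124; arXiv:1009.0705.

\bibitem{K14}
A.~A.~Kon'kov,
On comparison theorems for quasi-linear elliptic inequalities with a special account of the geometry of the domain,
Izv. Math. 78 (2014), 758--808.

\bibitem{K21}
A.~A.~Kon'kov,
Comparison theorems for elliptic inequalities with lower-order derivatives that take into account the geometry of the domain,
Dokl. Math. 104 (2021), 250--253.

\bibitem{Mazya}
V.~G.~Maz'ya,
On weak solutions of the Dirichlet and Neumann problems,
Trans. Moscow Math. Soc. 20 (1969), 135--172.

\bibitem{Osserman}
R.~Osserman,
On the inequality $\Delta u\ge f(u)$,
Pacific J. Math. 7 (1957), 1641--1647.

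\bibitem{Talenti}
G.~Talenti,
Elliptic equations and rearrangements,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Trudinger}
N.~S.~Trudinger,
On Harnack type inequalities and their application to quasilinear elliptic equations,
Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}

\end{document}
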